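\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\calf{{\cal F}}
\def\calg{{\cal G}}
\def\cala{{\cal A}}
\def\calh{{\cal H}}
\def\cale{{\cal E}}
\def\calo{{\cal O}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Restoration of uniqueness by a common noise in mean field games interacting through the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
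An additive Brownian common noise of any intensity is known to restore uniqueness in linear-quadratic mean field games with a bounded interaction through the mean. We show that this fails beyond the linear-quadratic case. For every $N$ we construct a smooth convex game, with interaction through the mean only, that has at least $N$ equilibria for all small intensities of the noises; this persists under perturbation of the data. Conversely, we prove that uniqueness is restored once the intensity of the common noise exceeds a threshold, even if the dependence on the mean is only measurable.
\end{abstract}

\section{Introduction}

We study mean field games in which the state of a representative player evolves in $\R^d$ according to
\begin{equation}\label{state}
dX_t=\alpha_t\,dt+\sigma\,dB_t+\eps\,dW_t,\qquad t\in[0,T],\qquad X_0\sim m_0 .
\end{equation}
The Brownian motion $B$ is private, while $W$ is common to all the players. Given a random flow of probability measures $(m_t)$, the player minimizes
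\begin{equation}\label{cost}
J(\alpha;m)=\E\Big[\int_0^T\Big(\tfrac12|\alpha_t|^2+F(t,X_t,m_t)\Big)dt+F(T,X_T,m_T)\Big].
\end{equation}
There is an equilibrium when $m_t$ is the conditional law of the optimal state given the common randomness, see \cite{CD} and \cite{CDL}. Equilibria are unique under suitable monotonicity conditions, see \cite{LL}, \cite{Ah} and \cite{GMMZ}. Without such conditions there may be several, see e.g. \cite{BF}.

Foguen Tchuendom \cite{FT} showed that the common noise can take the place of monotonicity. His model is linear-quadratic, so that
\begin{equation}\label{LQ}
\nabla_xF(t,x,m)=A_tx+\psi(t,\bar m),\qquad \bar m=\int x\,m(dx),
\end{equation}
with $\psi$ bounded and Lipschitz. For every $\eps>0$ the equilibrium is then unique. This result underlies the work on selection of equilibria in \cite{DF} and on learning in \cite{DV}. The model has two special features. First, the players interact only through $\bar m$, and $W$ acts on $\bar m$ in a nondegenerate way. Second, the cost is quadratic in $x$, so $\bar m$ solves a closed forward-backward system. Other results on restoration of uniqueness use a noise that acts on the whole distribution: an infinite dimensional noise in \cite{De}, and a Wright--Fisher noise on a finite state space in \cite{BCCD}.

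Our aim is to decide whether the first feature is enough, that is, whether the noise in \eqref{state} restores uniqueness for every interaction through the mean when the cost is convex but not quadratic. To our knowledge this question was open. We consider costs of the form
\begin{equation}\label{nonLQ}
\nabla_xF(t,x,m)=A_tx+\psi(t,\bar m)+h(t,x,m),\qquad |\psi|\le M,\quad |h|\le K .
\end{equation}

The answer is negative for small noise. For every $N$ we construct, with $d=1$, $A=0$ and $\psi=0$, a smooth function $h=h(t,x,\bar m)$, nondecreasing in $x$, for which the game has at least $N$ equilibria whenever $\eps$ and $|\sigma|$ are small, see Theorem \ref{teo-many}. These equilibria are adapted to the driving noises, and they survive small perturbations of the cost and of the initial law.

The answer is positive for large noise. We prove in Theorem \ref{teo-unique} that an equilibrium exists and is unique in law as soon as
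\begin{equation}\label{threshold}
C\,\frac K\eps\,\exp\Big(C\,\frac{(M+K)^2}{\eps^2}\Big)<1,
\end{equation}
where $C$ depends only on $T$ and on Lipschitz bounds at fixed mean. No continuity in $\bar m$ is needed. The cost may also depend on $m$ beyond its mean, provided that monotonicity holds between measures with the same mean. Condition \eqref{threshold} holds for every $\eps>0$ in the case \eqref{LQ}, and for every large $\eps$ in general. For $M=0$ it asks that $K$ be at most a constant times $\eps$, and our example shows that this order cannot be improved.

The proof of uniqueness changes the probability so that the conditional mean becomes a fixed Gaussian process. Any two candidate equilibria then have the same mean, and only their centered parts have to be compared. Removing a drift from a forward-backward system by the Girsanov theorem is a classical device, see \cite{DG}, and see \cite{CL} and \cite{DV} for mean field games. A shift of the noise that matches only a finite dimensional observable also appears in the partial smoothing estimates of \cite{GM} and \cite{MT}. The monotonicity we use on the centered part is the displacement monotonicity of \cite{Ah} and \cite{GMMZ}.

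The counterexample exploits a variable that $W$ does not move, namely the distance between two groups of players. This distance changes the drift of the mean, and the resulting displacement of the mean acts back on the distance. We arrange this feedback to be destabilizing, and of the same strength wherever the noise has carried the mean.

Section \ref{sec-setting} contains the assumptions and the notion of equilibrium. In Section \ref{sec-unique} we prove existence and uniqueness under \eqref{threshold}. In Section \ref{sec-many} we construct the game with many equilibria, and in Section \ref{sec-threshold} we compare the two results.

\section{Equilibria of the game}\label{sec-setting}

We set $\varrho(dt)=dt+\delta_T(dt)$ and $\tau=T+1$, so that the running and the final cost form a single integral with respect to $\varrho$. The matrix $\sigma$ is arbitrary and may vanish. The law $m_0$ belongs to the space ${\cal P}_2$ of probability measures on $\R^d$ with finite second moment, endowed with the Wasserstein distance ${\cal W}_2$.

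A \emph{set-up} is a product $(\Omega^0\times\Omega^1,\P^0\otimes\P^1)$. The first factor carries a filtration $(\calg_t)$ and a $(\calg_t)$-Brownian motion $W$. The second factor carries $X_0\sim m_0$ and an independent Brownian motion $B$. We denote by $(\calf_t)$ the usual augmentation of $\calg_t\vee\sigma(X_0,B_s,\,s\le t)$, and by $\E_t$ the conditional expectation given $\calf_t$. For a random variable $U$, we write $\overline U$ for its expectation and ${\cal L}^1(U)$ for its law with respect to $\omega^1$ alone. Notice that $\overline{\E_tU}=\E_t\overline U$. A \emph{control} is a square integrable $(\calf_t)$-progressive process.

\begin{hypothesis}\label{ip}
The function $F$ is Borel, it is convex and differentiable in $x$, and $F(t,0,m)=0$. Its gradient $f=\nabla_xF$ has the form \eqref{nonLQ}, with $A,\psi,h$ Borel, and for some $\Lambda>0$:
\begin{itemize}
\item[(i)] $A_t$ is symmetric and $0\le A_t\le\Lambda I$;
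\item[(ii)] if $\bar m=\bar m'$, then $|h(t,x,m)-h(t,x',m')|\le\Lambda\big(|x-x'|+{\cal W}_2(m,m')\big)$;
\item[(iii)] if $U\sim m$ and $U'\sim m'$ are square integrable and $\bar m=\bar m'$, then
\[
\E\<f(t,U,m)-f(t,U',m'),\,U-U'\>\ge0 .
\]
\end{itemize}
\end{hypothesis}

When $F$ depends on $m$ only through $\bar m$, condition (iii) follows from convexity, and (ii) is Lipschitz continuity in $x$.

\begin{definition}
An equilibrium is a set-up together with a control $\alpha$ that minimizes $J(\cdot\,;m)$, where $m_t={\cal L}^1(X_t)$ and $X$ is given by \eqref{state}. It is strong if $\alpha$ is adapted to the augmented filtration of $(X_0,B,W)$. The law of an equilibrium is the law of $(X_0,B,W,X)$.
\end{definition}

For a given flow $m$ the functional $J(\cdot\,;m)$ is continuous and strongly convex. So it has exactly one minimizer, which is characterized by the vanishing of the derivative:
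\begin{equation}\label{optimal}
\alpha_t=-\E_t\int_{[t,T]}f(s,X_s,m_s)\,\varrho(ds)\qquad dt\otimes\P\text{-a.e.}
\end{equation}

We remove the linear part of $f$ in the usual way. The Riccati equation $\dot R=R^2-A$, $R_T=A_T$, has a symmetric solution with $0\le R_t\le\Lambda\tau I$. Let $\partial_s\Phi_{t,s}=-\Phi_{t,s}R_s$ and $\Phi_{t,t}=I$. Since $R\ge0$, we have $|\Phi_{t,s}|\le1$ for $t\le s$.

\begin{lemma}\label{lemma-riccati}
Let $dX=\alpha\,dt+dN$, where $X_0\in L^2$, $\alpha$ is a control and $N$ is a square integrable martingale. For a bounded progressive process $r$, set
\[
Y_t=\E_t\int_{[t,T]}(A_sX_s+r_s)\,\varrho(ds),\qquad
p_t=\E_t\int_{[t,T]}\Phi_{t,s}r_s\,\varrho(ds),\qquad e=\alpha+RX+p .
\]
Then
\begin{equation}\label{riccati}
\alpha_t+Y_t=e_t+\E_t\int_t^TR_se_s\,ds .
\end{equation}
In particular $\alpha=-Y$ if and only if $\alpha=-RX-p$.
\end{lemma}

\begin{proof}
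The drifts of $Y$ and $p$ are $-AX-r$ and $Rp-r$. Hence $U=Y-RX-p$ has drift $-Re$, and $U_T=0$. This gives $U_t=\E_t\int_t^TR_se_s\,ds$, which is \eqref{riccati}. If $\alpha+Y=0$, then $e=0$ by the Gronwall lemma.
\end{proof}

\section{Existence and uniqueness above a threshold}\label{sec-unique}

In this section Hypothesis \ref{ip} holds, $\eps>0$, and $C$ denotes constants that depend only on $T$ and $\Lambda$. We fix a filtered space $(\Omega^0,(\calg_t),\Q)$ with a Brownian motion $V$, and we define $z$ by
\begin{equation}\label{z}
dz_t=-R_tz_t\,dt+\eps\,dV_t,\qquad z_0=\bar m_0 .
\end{equation}
For a bounded $(\calg_t)$-progressive process $y$, let
\[
\frac{d\Q^y}{d\Q}=\exp\Big(-\frac1\eps\int_0^T\<y_t,dV_t\>-\frac1{2\eps^2}\int_0^T|y_t|^2dt\Big).
\]
Under $\Q^y$ the process $W^y=V+\eps^{-1}\int_0^\cdot y_t\,dt$ is a Brownian motion, and $dz=-(Rz+y)\,dt+\eps\,dW^y$. Thus $y$ changes the law of $z$ but not its paths. We write $\E^y$ and $\E^y_t$ for expectations under $\Q^y\otimes\P^1$, and
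\[
\|U\|_y^2=\E^y\int_0^T|U_t|^2dt,\qquad \|U\|_{y,\varrho}^2=\E^y\int_{[0,T]}|U_t|^2\varrho(dt).
\]

\begin{lemma}\label{lemma-girsanov}
If $H$ is an $\calf_T$-measurable random variable and $U$ is a process, both bounded, then
\begin{align}
|\E^y_tH-\E^{y'}_tH|&\le\frac{\|H\|_\infty}\eps\Big(\E^y_t\int_t^T|y_s-y'_s|^2ds\Big)^{1/2},\label{pinsker}\\
\|U\|_{y',\varrho}&\le\|U\|_{y,\varrho}+\frac{\sqrt\tau\,\|U\|_\infty}\eps\,\|y-y'\|_y .\label{hellinger}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the density process of $\Q^{y'}$ with respect to $\Q^y$. Then
\[
-\E^y_t\log(Z_T/Z_t)=\frac1{2\eps^2}\,\E^y_t\int_t^T|y_s-y'_s|^2ds,
\]
and \eqref{pinsker} is the Pinsker inequality. For \eqref{hellinger}, write $\|U\|_{y',\varrho}=\|U\sqrt{Z_T}\|_{y,\varrho}$ and use
\[
\E^y(1-\sqrt{Z_T})^2=2\,\E^y(1-\sqrt{Z_T})\le-\E^y\log Z_T .
\]
\end{proof}

We first solve the equation for the centered part of the state. Let $\calh_y$ be the Hilbert space of $(\calf_t)$-progressive processes $\beta$ with $\|\beta\|_y<\infty$ and $\overline\beta=0$. For $\beta\in\calh_y$ we set
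\begin{gather*}
\xi^\beta_t=X_0-\bar m_0+\sigma B_t+\int_0^t\beta_s\,ds,\qquad
h^\beta_t=h\big(t,z_t+\xi^\beta_t,{\cal L}^1(z_t+\xi^\beta_t)\big),\\
(\cala_y\beta)_t=\beta_t+\E^y_t\int_{[t,T]}\big(A_s\xi^\beta_s+h^\beta_s-\overline{h^\beta_s}\big)\,\varrho(ds).
\end{gather*}
The measure ${\cal L}^1(z_t+\xi^\beta_t)$ has mean $z_t$ for every $\beta$. So conditions (ii) and (iii) apply to any pair of elements of $\calh_y$.

\begin{proposition}\label{prop-centered}
There is exactly one $\beta^y\in\calh_y$ with $\cala_y\beta^y=0$. The processes $w^y_t=\psi(t,z_t)+\overline{h^{\beta^y}_t}$ satisfy
\begin{equation}\label{stab-w}
\|w^y-w^{y'}\|_{y,\varrho}+\|w^y-w^{y'}\|_{y',\varrho}\le C\,\frac K\eps\,\|y-y'\|_y .
\end{equation}
\end{proposition}

\begin{proof}
By (ii), $\cala_y$ is a Lipschitz map of $\calh_y$ into itself. Let $\beta,\beta'\in\calh_y$. Since $\xi^\beta-\xi^{\beta'}$ is centered, the Fubini theorem and (iii) give
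\[
\<\cala_y\beta-\cala_y\beta',\beta-\beta'\>_y=\|\beta-\beta'\|_y^2
+\E^y\int_{[0,T]}\<A(\xi^\beta-\xi^{\beta'})+h^\beta-h^{\beta'},\,\xi^\beta-\xi^{\beta'}\>\,d\varrho
\ge\|\beta-\beta'\|_y^2 .
\]
So $\beta\mapsto\beta-\delta\cala_y\beta$ is a contraction for small $\delta>0$, and $\cala_y$ has a unique zero $\beta^y$. Moreover
\begin{equation}\label{residual}
\|\beta-\beta^y\|_y\le\|\cala_y\beta\|_y,\qquad\beta\in\calh_y .
\end{equation}

Now take $\beta=\beta^{y'}$. By Lemma \ref{lemma-riccati},
\begin{equation}\label{beta}
\beta_t=-R_t\xi^\beta_t-\E^{y'}_tH_t,\qquad
H_t=\int_{[t,T]}\Phi_{t,s}\big(h^\beta_s-\overline{h^\beta_s}\big)\,\varrho(ds),\qquad |H_t|\le2K\tau .
\end{equation}
By the Gronwall lemma $|\beta_t|\le C(|X_0-\bar m_0|+\sup_s|\sigma B_s|+K)$, so $\beta$ also belongs to $\calh_y$. We apply \eqref{riccati} under $\Q^y\otimes\P^1$ and obtain
\[
(\cala_y\beta)_t=e_t+\E^y_t\int_t^TR_se_s\,ds,\qquad e_t=\E^y_tH_t-\E^{y'}_tH_t .
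\]
By \eqref{pinsker}, $\|e\|_y\le CK\eps^{-1}\|y-y'\|_y$. By \eqref{residual} the same bound holds for $\|\beta^{y'}-\beta^y\|_y$, and by (ii) it holds for $\|w^y-w^{y'}\|_{y,\varrho}$. Since $|w^y-w^{y'}|\le2K$, the remaining term in \eqref{stab-w} is bounded by \eqref{hellinger}.
\end{proof}

Next we solve the equation for the drift of the mean. We set $L=(M+K)\tau$.

\begin{proposition}\label{prop-mean}
For every $(\calg_t)$-progressive $w$ with $|w|\le M+K$ there is exactly one bounded $(\calg_t)$-progressive $y$ such that
\begin{equation}\label{mean}
y_t=\E^y_t\int_{[t,T]}\Phi_{t,s}w_s\,\varrho(ds).
\end{equation}
It satisfies $|y|\le L$. If $y'$ is the solution corresponding to $w'$, then
\begin{equation}\label{stab-y}
\|y-y'\|_y\le C\,e^{TL^2/\eps^2}\,\|w-w'\|_{y,\varrho}.
\end{equation}
\end{proposition}

\begin{proof}
The integral in \eqref{mean} is bounded by $L$. By \eqref{pinsker}, the right hand side of \eqref{mean} is Lipschitz in $y$, with constant $L\eps^{-1}(2\lambda)^{-1/2}$, for the norm $\operatorname{ess\,sup}_{t,\omega}e^{\lambda t}|y_t|$. For large $\lambda$ it is a contraction. For two solutions, \eqref{pinsker} gives
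\[
\E^y|y_t-y'_t|^2\le2\tau\|w-w'\|_{y,\varrho}^2+\frac{2L^2}{\eps^2}\int_t^T\E^y|y_s-y'_s|^2ds,
\]
and \eqref{stab-y} follows from the Gronwall lemma.
\end{proof}

\begin{theorem}\label{teo-unique}
Let Hypothesis \ref{ip} hold. There is a constant $C=C(T,\Lambda)$ such that, under condition \eqref{threshold}, for every $m_0\in{\cal P}_2$ and every $\sigma$ an equilibrium exists and all equilibria have the same law. In particular there is at most one strong equilibrium on a given set-up.
\end{theorem}

\begin{proof}
Let $\Gamma y$ be the solution of \eqref{mean} with $w=w^y$. Let $\kappa$ be the product of the factors $CK/\eps$ in \eqref{stab-w} and $Ce^{TL^2/\eps^2}$ in \eqref{stab-y}. We choose the constant in \eqref{threshold} so that $\kappa<1$.

We first show that $\Gamma$ has exactly one fixed point. Two fixed points satisfy $\|y-y'\|_y\le\kappa\|y-y'\|_y$, so they coincide. For existence let $y^0=0$ and $y^{n+1}=\Gamma y^n$. By \eqref{stab-y} and the bound on the second term in \eqref{stab-w},
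\[
\|y^{n+1}-y^n\|_{y^n}\le Ce^{TL^2/\eps^2}\|w^{y^n}-w^{y^{n-1}}\|_{y^n,\varrho}\le\kappa\,\|y^n-y^{n-1}\|_{y^{n-1}} .
\]
Since $|y^n|\le L$, the densities $d\Q/d\Q^{y^n}$ have uniformly bounded second moments under $\Q^{y^n}$. By the Cauchy--Schwarz inequality, $\sum_n|y^{n+1}-y^n|$ is integrable for $dt\otimes\Q$. So $y^n$ converges boundedly, almost everywhere, to some $y$. By \eqref{stab-w}, $w^{y^n}\to w^y$ in measure. These processes are uniformly bounded, so they converge in the norm $\|\cdot\|_{\Gamma y,\varrho}$. Then \eqref{stab-y} gives $\Gamma y^n\to\Gamma y$ in measure, and $y=\Gamma y$.

Given the fixed point $y$, we define
\begin{equation}\label{reconstruct}
\P^0=\Q^y,\qquad W=W^y,\qquad X=z+\xi^{\beta^y},\qquad\alpha=-Rz-y+\beta^y .
\end{equation}
Then \eqref{state} holds. Adding \eqref{beta} and \eqref{mean}, we find that $\alpha=-RX-p$, where $p$ is the process of Lemma \ref{lemma-riccati} for $r=\psi+h$. Hence \eqref{optimal} holds and $\alpha$ is an equilibrium.

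Conversely, let $\alpha$ be an equilibrium on any set-up. By Lemma \ref{lemma-riccati}, $\alpha=-RX-p$ with $p$ bounded. Set
\[
y=\overline p,\qquad z=\overline X,\qquad\beta=\alpha-\overline\alpha,\qquad V=W-\frac1\eps\int_0^\cdot y_t\,dt .
\]
By the Girsanov theorem there is a probability $\Q$ under which $V$ is a $(\calg_t)$-Brownian motion and such that $\P^0=\Q^y$. The process $z$ solves \eqref{z}. The centered part of the identity $\alpha=-RX-p$ says that $\cala_y\beta=0$, and the definition of $y$ then says that $y=\Gamma y$. So the equilibrium has the form \eqref{reconstruct}.

It remains to identify its law. The construction of the fixed point on the canonical space of $(V,X_0,B)$ gives nonanticipative functionals $y^*(V)$ and $\beta^*(V,X_0,B)$. They also solve the equations in the filtration $(\calf_t)$. Indeed $V$ is a $(\calg_t)$-Brownian motion under $\Q$, so by the Bayes formula the conditional expectations in these equations are the same in the two filtrations. By uniqueness $y=y^*$ and $\beta=\beta^*$, and \eqref{reconstruct} determines the law of $(X_0,B,W,X)$. Finally, two functions of $(X_0,B,W)$ that have the same joint law with $(X_0,B,W)$ coincide almost surely.
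\end{proof}

\section{A convex game with many equilibria}\label{sec-many}

From now on $d=1$ and the interaction is through the mean only: $\partial_xF(t,x,m)=f(t,x,\bar m)$.

\begin{theorem}\label{teo-many}
For every $N\ge2$ there exist $T,\ell,\gamma>0$ and a smooth function $f^0(t,x,z)$ on $[0,T]\times\R^2$, bounded with all its derivatives and nondecreasing in $x$, with the following property. Suppose that
\begin{itemize}
\item[(a)] $f$ is Borel and nondecreasing in $x$, and $f-f^0$ is bounded by $\gamma$ and $\gamma$-Lipschitz in $(x,z)$;
\item[(b)] ${\cal W}_2\big(m_0,\frac12\delta_{-\ell}+\frac12\delta_\ell\big)\le\gamma$, $\ |\sigma|\le\gamma$ and $0\le\eps\le\gamma$.
\end{itemize}
Then the game has at least $N$ strong equilibria with different laws.
\end{theorem}

\subsection{Construction of the cost}

We begin with the motion of two groups of equal mass, placed at $z_t+\xi_t$ and $z_t-\xi_t$. We prescribe the velocities $\dot z=-y(t,z)$ and $\dot\xi=-\eta(t,z)$, for $N$ different pairs $(y,\eta)$, and we compute the cost gradients that produce them. The point is to make these gradients increase with the position.

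Let $a_1,a_2\in C_c^\infty((T-1,T))$ be orthonormal in $L^2$, and set
\[
u(t,z)=a_1(t)\cos z+a_2(t)\sin z,\qquad\theta(t,z)=a_1(t)\sin z-a_2(t)\cos z .
\]
Then $\partial_z\theta=u$, and $\int u(t,z)^2dt=1$ for every $z$. Choose a nonnegative $c\in C_c^\infty((T-1,T))$ with $c\ge1+|a_1'|+|a_2'|$ on the supports of $a_1$ and $a_2$. We take $a_1,a_2,c$ to be fixed functions of $T-t$; the horizon $T$ will be chosen below. Define
\[
\Theta=1+\int c(t)\,dt,\qquad k(t)=\Theta\int_t^Tc(s)\,ds,\qquad
q(t,z)=-\int_t^T\big(\Theta u(s,z)^2-c(s)\big)\,ds .
\]
For $t\le T-1$ the function $k$ is a constant $k_0$, and $q(t,z)=-1$ for all $z$. For $\lambda\ge0$ let
\[
y_\lambda=\lambda u,\qquad\eta_\lambda=k+\Theta\theta+\lambda q .
\]
Both vanish at $t=T$. A direct computation gives
\begin{align*}
\mu_\lambda&:=-\partial_ty_\lambda+y_\lambda\partial_zy_\lambda=-\lambda\,\partial_tu+\lambda^2u\,\partial_zu,\\
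\nu_\lambda&:=-\partial_t\eta_\lambda+y_\lambda\partial_z\eta_\lambda=\Theta(c-\partial_t\theta)+\lambda c+\lambda^2u\,\partial_zq .
\end{align*}
These two functions vanish for $t\notin(T-1,T)$. Fix $\lambda_0>0$ with $2\lambda_0|u|(|\partial_zq|+|\partial_zu|)\le1$ everywhere. By the choice of $c$, for $0\le\lambda\le\lambda_0$,
\begin{equation}\label{signs}
\nu_0\ge0,\qquad\partial_\lambda(\nu_\lambda\pm\mu_\lambda)=c\mp\partial_tu+2\lambda u\,(\partial_zq\pm\partial_zu)\ge0 .
\end{equation}
Let $\delta=\lambda_0/N$. For $j=0,\dots,N-1$ we set
\[
v_j^\pm=y_{j\delta}\pm\eta_{j\delta},\qquad
\varphi_j^\pm=\mu_{j\delta}\pm\nu_{j\delta}=-\partial_tv_j^\pm+y_{j\delta}\,\partial_zv_j^\pm .
\]
By \eqref{signs}, at every point $(t,z)$,
\begin{equation}\label{order}
\varphi^-_{N-1}\le\dots\le\varphi^-_0\le\varphi^+_0\le\dots\le\varphi^+_{N-1}.
\end{equation}
We relabel these functions, in increasing order, as $\varphi_{-N},\dots,\varphi_{N-1}$.

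Let $b$ be a bound for $|\eta_\lambda|$, $0\le\lambda\le\lambda_0$. Neither $b$ nor $\lambda_0$ depends on $T$, so we may choose
\[
\Delta=b+2,\qquad T=1+2\Delta/\delta,\qquad\ell=\Delta+k_0(T-1).
\]
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. We define
\begin{equation}\label{f0}
f^0(t,x,z)=\varphi_{-N}(t,z)+\sum_{i=-N+1}^{N-1}(\varphi_i-\varphi_{i-1})(t,z)\,\chi(x-z-2i\Delta).
\end{equation}
This function is bounded with all its derivatives. It is nondecreasing in $x$ by \eqref{order}, and it vanishes for $t\notin(T-1,T)$.

\begin{lemma}\label{lemma-tubes}
Let $z$ be any continuous path and $\xi_t=\ell-\int_0^t\eta_{j\delta}(s,z_s)\,ds$. Then $\xi_{T-1}=(2j+1)\Delta$, and
\[
f^0(t,z_t\pm\xi_t+r,z_t)=\varphi_j^\pm(t,z_t),\qquad t\in[0,T],\quad|r|\le1 .
\]
\end{lemma}

\begin{proof}
For $t\le T-1$ both sides vanish and $\eta_{j\delta}=k_0-j\delta$. So $\xi_{T-1}=\Delta+j\delta(T-1)=(2j+1)\Delta$. For $t\ge T-1$ the point $\pm\xi_t+r$ lies within distance $b+1=\Delta-1$ of $\pm(2j+1)\Delta$. There each factor $\chi$ in \eqref{f0} equals $0$ or $1$, and the sum telescopes to $\varphi_j^\pm$.
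\end{proof}

\subsection{Construction of the equilibria}

We need a pathwise stability estimate for the convex problem of a single player.

\begin{lemma}\label{lemma-stability}
Let $\phi(s,\omega,x)$ be bounded and progressive, and nondecreasing and $\Lambda$-Lipschitz in $x$. Let $X,X',e,e'$ be square integrable progressive processes, and
\[
Y_t=\E_t\int_{[t,T]}\phi(s,X_s)\,\varrho(ds),\qquad
Y'_t=\E_t\int_{[t,T]}\big(\phi(s,X'_s)+e'_s\big)\,\varrho(ds).
\]
Suppose that $D=X'-X$ is absolutely continuous, with $\dot D=-(Y'-Y)+e$. Then, almost surely,
\[
\sup_t|D_t|\le C\Big(|D_0|+\int_0^T(|e_t|+\cale_t)\,dt\Big),\qquad
\cale_t^2=\E_t\Big[\int_t^Te_s^2\,ds+\int_{[t,T]}(e'_s)^2\varrho(ds)\Big],
\]
where $C$ depends only on $T$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $U=Y'-Y$, $I_t^2=\E_t\int_t^TU_s^2\,ds$ and $G_t^2=\E_t\sup_{s\ge t}D_s^2$. The equations for $D$ and $U$ give
\[
G_t\le C(|D_t|+I_t+\cale_t),\qquad|U_t|\le C(G_t+\cale_t).
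\]
By the Fubini theorem,
\[
D_tU_t+\E_t\int_t^T(e_s-U_s)U_s\,ds=\E_t\int_{[t,T]}D_s\big(\phi(s,X'_s)-\phi(s,X_s)+e'_s\big)\,\varrho(ds).
\]
Since $\phi$ is nondecreasing, the right hand side is at least $-CG_t\cale_t$. Therefore
\[
I_t^2\le|D_t||U_t|+\cale_tI_t+CG_t\cale_t\le C(|D_t|+\cale_t)(|D_t|+I_t+\cale_t).
\]
It follows that $I_t$, and then $|U_t|$, are at most $C(|D_t|+\cale_t)$. We conclude by the Gronwall lemma, applied path by path.
\end{proof}

\noindent{\bf Proof of Theorem \ref{teo-many}.}
Let $(\calg_t)$ be generated by $W$. In this proof $C$ depends only on the objects constructed above, and $\gamma\le1$ is small. We fix $j$ and drop it from the notation, writing $y,\eta,\mu,\nu,v^\pm,\varphi^\pm$.

Let $\varsigma=1$ if $X_0\ge0$ and $\varsigma=-1$ otherwise. Then $\varsigma\ell$ is the point of $\{-\ell,\ell\}$ nearest to $X_0$, so (b) gives
\begin{equation}\label{initial}
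\E|X_0-\varsigma\ell|^2\le\gamma^2,\qquad|\bar m_0|\le\gamma,\qquad|\overline\varsigma|\le2\gamma/\ell .
\end{equation}

We look for the drift of the mean as a small perturbation of $-y(t,z_t)$. Let $\vartheta=1+4\sup|\partial_zy|$, and let ${\cal Z}$ be the complete metric space of $(\calg_t)$-progressive processes $\zeta$ with
\[
\|\zeta\|_*:=\operatorname{ess\,sup}_{t,\omega}\,e^{-\vartheta(T-t)}|\zeta_t|\le\sqrt\gamma .
\]
For $\zeta\in{\cal Z}$, let $z$ be the solution of
\[
dz_t=-\big(y(t,z_t)+\zeta_t\big)\,dt+\eps\,dW_t,\qquad z_0=\bar m_0 .
\]
Let $-Y$ be the optimal control, and $X$ the optimal state, of a player who faces the mean $z$. We define
\[
(\Xi\zeta)_t=\overline{Y_t}-y(t,z_t).
\]
If $\Xi\zeta=\zeta$, then $\overline X$ and $z$ have the same differential and the same initial value. In that case $-Y$ is a strong equilibrium. We show that $\Xi$ is a contraction of ${\cal Z}$.

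We first locate $X$. With $\xi$ as in Lemma \ref{lemma-tubes}, set
\[
\hat X_t=z_t+\varsigma\xi_t,\qquad\hat Y_t=v^\varsigma(t,z_t).
\]
Then $d\hat X=-(\hat Y+\zeta)\,dt+\eps\,dW$. Since $v^\pm(T,\cdot)=0$, the It\^o formula gives
\begin{equation}\label{ito}
v^\pm(t,z_t)=\E_t\int_t^T\Big(\varphi^\pm+\zeta_s\,\partial_zv^\pm-\frac{\eps^2}2\partial_z^2v^\pm\Big)(s,z_s)\,ds .
\end{equation}
By Lemma \ref{lemma-tubes}, $\varphi^\varsigma(s,z_s)=f^0(s,\hat X_s,z_s)$. Hence Lemma \ref{lemma-stability} applies with
\[
\phi(s,x)=f(s,x,z_s),\qquad X'=\hat X+\sigma B,\qquad Y'=\hat Y,\qquad e=-\zeta,
\]
and with an error $e'$ that satisfies $|e'_s|\le C(\sqrt\gamma+\gamma|B_s|)$. We obtain
\[
\sup_t|X_t-\hat X_t|\le C_1\Big(\sqrt\gamma+|X_0-\varsigma\ell|+\gamma\sup_t|B_t|\Big).
\]
Let $\calo\subset\Omega^1$ be the event on which $|X_0-\varsigma\ell|+\gamma\sup_t|B_t|\le1/(2C_1)$. It does not depend on $\zeta$. By \eqref{initial}, for small $\gamma$,
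\begin{equation}\label{good}
\P^1(\calo^c)\le C\gamma^2,\qquad\sup_t|X_t-\hat X_t|\le1\quad\text{a.s. on }\Omega^0\times\calo .
\end{equation}
In particular $f^0(t,X_t,z_t)=\varphi^\varsigma(t,z_t)$ on $\calo$, by Lemma \ref{lemma-tubes}.

Next let $\zeta'\in{\cal Z}$, with corresponding processes $z'$ and $X'$. The Gronwall lemma gives $\|z-z'\|_\infty\le C\|\zeta-\zeta'\|_*$. We apply Lemma \ref{lemma-stability} with $e=0$ and $e'_s=f(s,X'_s,z'_s)-f(s,X'_s,z_s)$, and we get
\begin{equation}\label{lip}
\|z-z'\|_\infty+\|X-X'\|_\infty\le C\|\zeta-\zeta'\|_* .
\end{equation}

Now consider the process
\begin{align*}
S_t&=\overline{f(t,X_t,z_t)}-\mu(t,z_t)\\
&=\overline{1_{\calo^c}\big(f^0(t,X_t,z_t)-\varphi^\varsigma(t,z_t)\big)}+\overline{(f-f^0)(t,X_t,z_t)}+\overline\varsigma\,\nu(t,z_t),
\end{align*}
and let $S'$ correspond to $\zeta'$. By (a), \eqref{initial}, \eqref{good} and \eqref{lip},
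\[
\|S\|_\infty\le C\gamma,\qquad\|S-S'\|_\infty\le C\gamma\|\zeta-\zeta'\|_* .
\]
We average \eqref{ito} over the two signs and subtract the result from $\overline{Y_t}$, which is given by \eqref{optimal}. This yields
\[
(\Xi\zeta)_t=\E_t\Big[\int_{[t,T]}S_s\,\varrho(ds)+\int_t^T\Big(\frac{\eps^2}2\partial_z^2y-\zeta_s\,\partial_zy\Big)(s,z_s)\,ds\Big].
\]
By the choice of $\vartheta$,
\[
\|\Xi\zeta\|_*\le\tfrac14\sqrt\gamma+C\gamma,\qquad
\|\Xi\zeta-\Xi\zeta'\|_*\le\big(\tfrac14+C\sqrt\gamma\big)\|\zeta-\zeta'\|_* .
\]
So for small $\gamma$ the map $\Xi$ is a contraction of ${\cal Z}$, and its fixed point gives a strong equilibrium.

We have obtained one equilibrium for each $j=0,\dots,N-1$. By \eqref{good} and Lemma \ref{lemma-tubes}, in the $j$-th equilibrium
\[
\Big|\,|X_{T-1}-\overline{X_{T-1}}|-(2j+1)\Delta\Big|\le1
\]
with probability larger than $1/2$. Here $\overline{X_{T-1}}=\E[X_{T-1}\,|\,W]$ and $\Delta\ge2$, so the $N$ laws are different.
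\hfill$\square$

\section{The threshold for the common noise}\label{sec-threshold}

The game with cost gradient $f^0$ satisfies Hypothesis \ref{ip} with $A=0$, $\psi=0$ and $h=f^0$. So both theorems apply to it. For $m_0$ and $\sigma$ as in Theorem \ref{teo-many}, it has at least $N$ equilibria for all small $\eps$, and exactly one in law for all large $\eps$. Here $m_0$ may have a smooth positive density, and $\sigma$ may be different from zero. Scaling then shows that the threshold is of the same order as $K$.

\begin{proposition}
Consider the games that satisfy Hypothesis \ref{ip} with $M=0$ and given $T,\Lambda$. There is $c_1=c_1(T,\Lambda)>0$ such that equilibria exist and are unique in law whenever $\eps>0$ and $K\le c_1\eps$.

Conversely, let $d=1$ and $N\ge2$. If $\Lambda T^2$ is large enough, there is $c_2=c_2(T,N)$ with the following property. For every $\eps>0$ there are an initial law and a smooth cost, interacting through the mean only and with $K\le c_2\eps$, for which there are at least $N$ strong equilibria for every $|\sigma|\le\eps$.
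\end{proposition}

\begin{proof}
The first statement is Theorem \ref{teo-unique}. For the second, let $\alpha$ be an equilibrium of the game with gradient $f^0$, whose final cost vanishes. For $r,s>0$, the process $rX_{st}$ is the state in an equilibrium of the game with gradient
\[
rs^2f^0(st,x/r,z/r),
\]
whose horizon is divided by $s$ and whose noise intensities are multiplied by $r\sqrt s$. We choose $s$ to obtain the given horizon. The product of the Lipschitz constant in $x$ and the squared horizon does not change, so the Lipschitz constant is at most $\Lambda$ when $\Lambda T^2$ is large. We then choose $r$ so that $r\sqrt s\,\gamma=\eps$. The new gradient is bounded by $s^{3/2}\gamma^{-1}\|f^0\|_\infty\,\eps$, and Theorem \ref{teo-many} applies.
\end{proof}

\begin{remark}
Two points are not settled here. The equilibrium of Theorem \ref{teo-unique} is adapted to the conditional mean and to the private data, and we do not claim that it is always strong. Moreover, in \eqref{f0} the curvature of the cost in $x$ depends on the mean. For separated convex costs $F_0(t,x)+x\,\psi(t,\bar m)$ satisfying Hypothesis \ref{ip}, Theorem \ref{teo-unique} gives uniqueness for large $\eps$, but we do not know whether it holds for every $\eps>0$.
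\end{remark}

\end{document}
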